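\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{alg}[theorem]{Algorithm}
\newtheorem{assum}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LAR}{\operatorname{Lar}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\Cvec}{\mathbf{C}}
\newcommand{\inprob}{\stackrel{p}{\rightarrow}}
\newcommand{\indist}{\stackrel{d}{\rightarrow}}

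\begin{document}

\begin{center}
{\bf\Large Sharp conditions for consistency of least angle regression,\\[3pt] with ties and in high dimensions}\\[8pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Gregory and Nordman (2026) showed that least angle regression (LAR) on a noisy response estimates the path that LAR would follow on the response mean. Their theorem assumes a fixed number $p$ of variables, no tied entrances, and two separation conditions with fixed constants. We replace these assumptions by a condition on one explicit number $\Gamma$, the margin of the population path. For fixed $p$, the sample path passes through all population active sets with probability tending to one if and only if $\sqrt n\,\Gamma\to\infty$. For any $p$, including $p>n$, a margin of order $\sqrt{(\ell+\log p)/n}$ suffices under sub-Gaussian errors, where $\ell$ is the size of the largest tie, and neither term can be dropped. A tie is harmless exactly when each tied coefficient starts to move in the direction of its own correlation. The step correlations then decompose into independent normal and chi-squared parts. Finally, a grouped version of LAR recovers ties of every kind, together with the termination point, at the optimal separation rate $\sqrt{(\log p)/n}$, and gives finite-sample confidence intervals.
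\end{abstract}

\section{Introduction}

Least angle regression (LAR) was proposed by \citet{efron} as a less greedy relative of forward selection. From an $n\times p$ design matrix $X$ and a response $y$, it produces an ordering of the columns of $X$, a sign for each, and a decreasing sequence of step correlations. Much of the inference developed for LAR tests whether the variables selected so far are adequate, or conditions on their selection \citep{lockhart,tibshirani,azais}. For the related Lasso there is also a sharp theory of signed support recovery at a single value of the penalty \citep{zhao,wainwright}.

\citet{gn}, henceforth GN, made the path itself the target. They regard the sample path $\LAR(X,y)$ as an estimate of the population path $\LAR(X,\mu)$, where $\mu=\E y$. Their Theorem~14 proves consistency of the active sets, signs and step correlations, and their limit distributions, stopping rule and bootstrap all rest on it. To our knowledge it is the strongest result of its kind. It requires that $p$ be fixed, that population variables enter one at a time, and that two separation conditions, (M1) and (M2), hold with constants free of $n$. GN leave open what happens when $p>n$, when the separation shrinks, and when variables tie. They also suggest that ties may call for a modified algorithm.

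This paper answers these three questions. The answers are in terms of a margin $\Gamma$, which records how far the inactive variables are from entering at each step and how far the coefficients of the newly active variables move in the direction of their signs. In the regression framework of GN, the condition $\sqrt n\,\Gamma\to\infty$ is necessary and sufficient for the sample path to visit every population active set, whereas their hypotheses force $\Gamma$ to stay bounded away from zero. Sufficiency comes from a deterministic bound whose constants depend on neither the dimension nor the number of steps, so it extends to $p>n$.

Several earlier ideas are used. \citet[Appendix A.2]{efron} recognized that ties, which they call multiple points, can make LAR discontinuous, and they excluded this by a global positive cone condition on $X$. Our notion of a stable tie is a local form of that condition, and we show that it is necessary as well as sufficient. The two parts of $\Gamma$ are pathwise analogues of the strict dual feasibility and minimum signal conditions of \citet{wainwright}. Our proof of necessity uses a sign-constrained least squares problem of the type that \citet{bringmann} use to continue the Lasso path through a tie. The grouped algorithm applies the subset selection principle of \citet{gupta} at each step.

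Section~\ref{sec:lar} states LAR in a form that allows ties and any $p$. Section~\ref{sec:understanding} defines the margin and explains why noise is not amplified at a stable tie. Section~\ref{sec:est} contains the main theorem, its sharpness, and the sampling distributions. Section~\ref{sec:practical} presents the grouped algorithm, Section~\ref{sec:illu} works out two examples, and Section~\ref{sec:disc} concludes. All proofs are in the appendices.

\section{The LAR algorithm with tied entrances}\label{sec:lar}

The design $X$ is nonrandom, with unit-norm columns $x_1,\dots,x_p$, no two equal up to sign. To keep track of variables and signs together, we take active sets to be subsets of $\calX\equiv\{\pm x_1,\dots,\pm x_p\}$. For $S\subseteq\calX$, let $P_S$ be the orthogonal projection onto the span of $S$, and let $Q_S\equiv I-P_S$. We write $P_X$ for the projection onto the column space $\col(X)$.

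Call $S$ \emph{equiangular} if some vector $v$ has $x^Tv=1$ for all $x\in S$. Exactly one such vector, denoted $v_S$, then lies in the span of $S$, with $v_\emptyset=0$. If $S\subseteq S'$ and $S'$ is equiangular, then $P_Sv_{S'}=v_S$. For $x\in\calX$ put
\[
d_S(x)\equiv1-x^Tv_S,\qquad f_S(x)\equiv\frac{Q_Sx}{d_S(x)}\quad\text{when } d_S(x)>0 .
\]
We call $x$ a \emph{candidate} at $S$ when $d_S(x)>0$.

\begin{alg}[Least angle regression, $\LAR(X,\mu)$]\label{alg:lar}
Start from $S_0\equiv\emptyset$. For $k=1,2,\dots$:
\begin{enumerate}\itemsep0pt
\item Let $C_k$ be the maximum of $f_{S_{k-1}}(x)^T\mu$ over the candidates $x$ at $S_{k-1}$.
\item If $C_k=0$, set $m\equiv k-1$ and stop.
\item Otherwise let $T_k$ be the set of all maximizers, and put $S_k\equiv S_{k-1}\cup T_k$.
\end{enumerate}
\end{alg}

Writing the step correlations as maxima of linear forms is standard; see \citet{tibshirani}, \citet{azais} and Lemma~9 of GN. We abbreviate a subscript $S_k$ to $k$, and set
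\[
u_k\equiv v_k-v_{k-1},\qquad D_k\equiv C_k-C_{k+1},\qquad \ell\equiv\max_{k\le m}|T_k| .
\]
It helps to index the path by the common correlation $\lambda$ of the active variables, which we call the \emph{level}. For $C_{k+1}<\lambda\le C_k$, the active set, the residual and the \emph{slack} of $x\in\calX$ are
\[
S(\lambda)\equiv S_k,\qquad r(\lambda)\equiv Q_k\mu+\lambda v_k,\qquad g(x,\lambda)\equiv\lambda-x^Tr(\lambda).
\]
The same formulas apply with $k=0$ for $\lambda>C_1$ and with $k=m$ for $\lambda=0$. The next proposition collects facts that are known for paths without ties.

\begin{prop}\label{prop:basic}
For any $X$ and $\mu$, Algorithm~\ref{alg:lar} is well defined, and the following hold for $1\le k\le m$.\\
(i) $C_1>\dots>C_m>C_{m+1}=0$, the residual $r$ is continuous, and $g\ge0$. For $\lambda>0$, $g(x,\lambda)=0$ if and only if $x\in S(\lambda)$.\\
(ii) If $S_{k-1}\subseteq S\subseteq S_k$, then $r(C_k)=Q_S\mu+C_kv_S$, and every candidate $x$ at $S$ satisfies
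\begin{equation}\label{eq:fmu}
f_S(x)^T\mu=C_k-g(x,C_k)/d_S(x).
\end{equation}
(iii) $(P_k-P_{k-1})\mu=C_ku_k\neq0$, and $P_m\mu=P_X\mu$.
\end{prop}

By (i), the fit $\mu-r(\lambda)$ moves in the equiangular direction until further variables attain the maximal correlation, so this is the algorithm of \citet{efron} and GN. In their notation, the angle is $A_k=1/\|v_k\|$, the equiangular vector is $A_kv_k$, and the correlation vector is $c_k\equiv X^Tr(C_k)$. Also $\|u_k\|^2=A_k^{-2}-A_{k-1}^{-2}$. GN call a path \emph{prototypical} when $\ell=1$.

Throughout, we assume that $m\ge1$ and that the population set $S_m$ is linearly independent. The latter is automatic if $X$ has full column rank or if the path is prototypical. The data are $y=\mu+\eps$, and hats denote quantities computed from $\LAR(X,y)$.

Since a continuous response produces no ties, the most one can ask of the sample path is that it admit the members of each $T_k$ consecutively and with the right signs.

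\begin{definition}\label{def:track}
The sample path \emph{tracks} the population path if each of $S_1,\dots,S_m$ occurs among the sample active sets. We denote this event by $\calE$. Sample step $i$ belongs to \emph{block} $\calI_k$, $k\le m$, if $|S_{k-1}|<|\hat S_i|\le|S_k|$, and to block $\calI_{m+1}$ if $|\hat S_i|>|S_m|$.
\end{definition}

For a prototypical path, $\calE$ says that the first $m$ sample steps select the correct variables in the correct order with the correct signs. This is the event in Theorem~14(i) of GN.

\section{Understanding the stability of a LAR path}\label{sec:understanding}

Write $v_k=\sum_{x\in S_k}w_k(x)\,x$. A newcomer $x\in T_k$ has coefficient $(C_k-\lambda)w_k(x)$ in the fit during step $k$, so it ends the step with coefficient $D_kw_k(x)$. Let $\rho_k(x)$ be the distance from $x$ to the span of $S_k\setminus\{x\}$. Multiplying a coefficient by $\rho_k(x)$ standardizes it, as in a $t$-statistic.

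\begin{definition}\label{def:margin}
Step $k$ is \emph{stable} if $w_k(x)>0$ for all $x\in T_k$. The \emph{margin} of the path is
\[
\Gamma\equiv\min_{1\le k\le m}\min\{G_k,B_k\},\qquad
G_k\equiv\min_{x\in\calX\setminus S_k}g(x,C_k),\qquad
B_k\equiv\min_{x\in T_k}\rho_k(x)D_kw_k(x).
\]
\end{definition}

Here $G_k$ is the smaller of $2C_k$ and the least shortfall $C_k-|(c_k)_j|$ of an inactive variable. Stability concerns only the newcomers. Older coefficients may shrink or cross zero, so the path need not agree with the Lasso path.

\begin{lemma}\label{lem:margin}
(i) $\Gamma>0$ if and only if every step is stable.\\
(ii) $B_k\le D_k\|u_k\|$. If $|T_k|=1$, equality holds and step $k$ is stable.\\
(iii) If $S_{k-1}\subseteq S\subsetneq S_k$, then $D_k\|v_k-v_S\|\ge B_k$.
\end{lemma}

Near a tie, the sample path may take the members of $T_k$ in many orders. Each order has its own denominators $d_S(x)$, which can be arbitrarily small, so a step-by-step error analysis is unpromising. We compare the two residuals at a common level instead. The denominators then disappear.

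\begin{lemma}\label{lem:nonexp}
Let step $k$ be stable, and let $C_{k+1}\le a<b$, where $b\geq C_k$ and, if $k>1$, $b\le C_{k-1}$. Suppose that $\hat S(b)=S_{k-1}$ and that $\hat S(\lambda)\subseteq S_k$ for $a<\lambda\le b$. Then
\[
\|\hat r(\lambda)-r(\lambda)-Q_k\eps\|\le\|(P_k-P_{k-1})\eps\|\qquad\text{for all }\lambda\in[a,b].
\]
\end{lemma}

Thus a stable tie does not amplify the noise, in whatever order it is resolved. Errors also do not accumulate from step to step, because $\hat r(\lambda)$ depends on the past only through the current active set.

\section{Sharp estimation properties of the sample path}\label{sec:est}

As in GN, we scale the response so that $\eps=n^{-1/2}\eps_n$, where $\eps_n$ is the vector of raw errors. All population quantities, including $m$ and the sets $S_k$, may change with $n$.

\begin{assum}\label{assum}
Each probabilistic statement uses one of the following, with $\sigma>0$.
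\begin{itemize}\itemsep0pt
\item[(A1)] $p$ is fixed, $X^TX\to R$ with $R$ positive definite, $\E\eps_n=0$, $\mathrm{Var}(\eps_n)=\sigma^2I$, and $X^T\eps_n\indist\calN(0,\sigma^2R)$.
\item[(A2)] $n$ and $p$ are arbitrary, and $\E\exp(a^T\eps_n)\le\exp(\sigma^2\|a\|^2/2)$ for all $a\in\mathbb{R}^n$.
\item[(A3)] $n$ and $p$ are arbitrary, and $\eps_n\sim\calN(0,\sigma^2I)$.
\end{itemize}
\end{assum}

Condition (A1) follows from the regression conditions (R1)--(R4) of GN, and (A3) implies (A2).

\subsection{A necessary and sufficient condition for consistency}

Our main result measures the noise by
\[
\zeta\equiv\max_{1\le k\le m}\big\{\|(P_k-P_{k-1})\eps\|+\|X^TQ_k\eps\|_\infty\big\}.
\]

\begin{theorem}[Consistency of $\LAR(X,y)$]\label{thm:main}
\ \\
(i) If $\zeta<\theta\Gamma$ for some $\theta\in(0,1/2]$, then $\calE$ occurs. Moreover, with $D_0\equiv\Gamma$,
\[
-\theta D_k\le\hat C_i-C_k\le\theta D_{k-1}\quad\text{and}\quad\|\hat c_i-c_k\|_\infty\le4\theta C_1\qquad\text{for } i\in\calI_k,\ k\le m,
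\]
and $\hat C_i\le\theta C_m$ for $i\in\calI_{m+1}$.\\[3pt]
(ii) Under (A1), $\zeta=O_p(n^{-1/2})$, and
\[
\PP(\calE)\to1\quad\text{if and only if}\quad\sqrt n\,\Gamma\to\infty .
\]
(iii) Under (A2), for each $\alpha\in(0,1)$, with probability at least $1-\alpha$,
\[
\zeta\le\zeta_\alpha\equiv\frac{\sigma}{\sqrt n}\Big(\sqrt\ell+2\sqrt{2\log(3mp/\alpha)}\Big).
\]
In particular, $\PP(\calE)\ge1-\alpha$ whenever $\Gamma>2\zeta_\alpha$.
\end{theorem}

Suppose that $\sqrt n\,\Gamma\to\infty$ under (A1), or that $\Gamma\sqrt{n/(\ell+\log p)}\to\infty$ under (A2). Then part~(i) applies, with probability tending to one, for some sequence $\theta\to0$. If $C_1$ is bounded, as it is in GN, all the errors in (i) tend to zero uniformly over the steps. For a prototypical path these are the four conclusions of their Theorem~14.

To compare hypotheses, we restate the conditions of GN for a prototypical path, with constants $0<\xi\le\tau<1$ and $\delta>0$.
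\begin{itemize}\itemsep0pt
\item[(M1)] For $k\le m$ and $x\notin\pm S_k$: if $x^Tr(C_k)>0$ and $0<x^Tv_k<x^Tr(C_k)/C_k+\xi$, then $g(x,C_k)\ge\tau C_k$.
\item[(M2)] $C_m\ge\delta$, and for $k\le m$ each candidate $x\notin T_k$ at $S_{k-1}$ has $f_{k-1}(x)^T\mu\le C_k-\delta$.
\end{itemize}
GN use $C_m\ge\delta$ as part of (M2). We list it explicitly because it follows from their displayed inequalities only when $m<p$.

\begin{prop}\label{prop:compare}
A prototypical path satisfying (M1) and (M2) has $\Gamma\ge\xi\delta/2$. Conversely, whenever $0<\delta\le\xi=\tau\le1/2$, there is such a path with $p=4$, with $\lambda_{\min}(X^TX)\ge1-2^{-1/2}$, and with $\Gamma\le\xi\delta$.
\end{prop}

Theorem~\ref{thm:main} therefore contains Theorem~14 of GN, and it settles their question about shrinking constants. The condition $\sqrt n\,\xi_n\delta_n\to\infty$ is sufficient, and in the family of Proposition~\ref{prop:compare} it is also necessary. If all three constants equal $n^{-a}$, consistency is guaranteed precisely when $a<1/4$.

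\begin{remark}
For a simple case with $p$ unrestricted, let $\mu=\sum_{j\le s}\beta_jx_j$ with $x_1,\dots,x_s$ orthonormal, and suppose $\sum_{j\le s}|x_i^Tx_j|\le1/2$ for all $i>s$. Then $r(\lambda)=\sum_{j\le s}\operatorname{sign}(\beta_j)\min\{|\beta_j|,\lambda\}x_j$. The $C_k$ are the distinct nonzero values of $|\beta_j|$, and equal magnitudes give ties. Since $B_k=D_k$ and $G_k\ge\min\{D_k,C_k/2\}$, we have $\Gamma\ge\min_kD_k/2$.
\end{remark}

Both terms of the rate in Theorem~\ref{thm:main}(iii) are needed. The logarithm is needed by every method, while $\sqrt\ell$ is a cost of resolving a tie one variable at a time.

\begin{prop}\label{prop:sharp}
Assume (A3).\\
(i) Let $p\ge2$ and $|x_i^Tx_j|\le1/2$ for $i\ne j$, and put $\gamma=\sigma\sqrt{(\log p)/n}$. Each of the $p$ means $\gamma x_j$ has $\ell=1$ and $\Gamma\ge\gamma/2$. For at least one of them, any given estimator of $S_1$ errs with probability at least $1/2-\log2/\log p$.\\
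(ii) For each even $\ell$ and $n\ge p=\ell+2$, there is a path with largest tie $\ell$ and $\Gamma=\sigma\sqrt{\ell/n}/30$, such that $\PP(\calE)\to0$ as $\ell\to\infty$.
\end{prop}

One might hope that the step correlations remain consistent at an unstable tie even though the active sets do not. The next result rules this out. For $X$ of full column rank, let $\Cvec(\mu)\in\mathbb{R}^p$ list $C_1,\dots,C_m$ in order, with $C_k$ repeated $|T_k|$ times, followed by zeros.

\begin{cor}\label{cor:cont}
Let $X$ have full column rank. The map $\Cvec$ is continuous at $\mu$ if and only if every step of $\LAR(X,\mu)$ is stable. In that case
\[
\|\Cvec(y)-\Cvec(\mu)\|_\infty\le3C_1\|y-\mu\|/\Gamma\qquad\text{whenever }\|y-\mu\|\le\Gamma/3 .
\]
Under (A1), with $X^TX$ and $X^T\mu$ free of $n$, $\Cvec(y)\inprob\Cvec(\mu)$ if and only if every step is stable.
\end{cor}

The bound also covers near ties. If the true mean approaches a fixed mean whose ties are stable, apply it to both the true mean and the response. The step correlations are then consistent even when their order cannot be recovered.

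\subsection{Sampling distributions in the presence of ties}

Let $\hat\omega_i\equiv\hat A_i^{-2}-\hat A_{i-1}^{-2}$. For $k\le m$, let $\bar C_k\equiv\sum_{i\in\calI_k}\hat\omega_i\hat C_i/\sum_{i\in\calI_k}\hat\omega_i$ be the weighted mean of block $k$. Set $\bar C_k\equiv0$ if the block is empty or if $k=m+1$. Define
\[
Z_k\equiv\frac{\sqrt n}{\sigma}\Big(\sum_{i\in\calI_k}\hat\omega_i\Big)^{1/2}(\bar C_k-C_k),\qquad
W_k\equiv\frac{n}{\sigma^2}\sum_{i\in\calI_k}\hat\omega_i(\hat C_i-\bar C_k)^2 .
\]
Let $\mathcal L$ be the law under which $Z_1,\dots,Z_m,W_1,\dots,W_{m+1}$ are independent, with
\[
Z_k\sim\calN(0,1),\qquad W_k\sim\chi^2_{|T_k|-1}\quad(k\le m),\qquad W_{m+1}\sim\chi^2_{\operatorname{rank}(X)-|S_m|}.
\]
Here $\chi^2_0$ is the point mass at zero.

\begin{theorem}\label{thm:dist}
(i) On $\calE$, each $i\in\calI_k$ satisfies $\hat C_i-C_k=\max_xf_{\hat S_{i-1}}(x)^T\eps$, and the maximizers are the entering variables. The maximum is over the candidates at $\hat S_{i-1}$ that lie in $T_k$ if $k\le m$, and over all candidates if $k=m+1$.\\
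(ii) Under (A3), the law of $(Z_1,\dots,Z_m,W_1,\dots,W_{m+1})$ is within total variation distance $1-\PP(\calE)$ of $\mathcal L$. This is at most $\alpha$ when $\Gamma>2\zeta_\alpha$.\\
(iii) Under (A1), if $\sqrt n\,\Gamma\to\infty$ and $m,|T_1|,\dots,|T_m|$ are free of $n$, this vector converges in distribution to $\mathcal L$.
\end{theorem}

Part (i) expresses every estimation error through the noise and the sets $S_k$ alone. For a prototypical path, the normality, independence and chi-squared statements in Theorem~17 of GN are the case $|T_k|=1$ of part (iii). At a stable tie, each block has a one-way analysis of variance: its weighted mean is normal, and its spread is an independent chi-squared variable.

\section{Practical inference for paths with arbitrary ties}\label{sec:practical}

Ordinary LAR does not reveal where the blocks end, and it fails at unstable ties. Both difficulties are removed by attaching an interval to each entrance criterion and admitting every candidate that could be the maximizer.

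\begin{alg}[Grouped LAR with tolerance $t$]\label{alg:group}
Start from $\tilde S_0\equiv\emptyset$. For $k=1,2,\dots$, with $S=\tilde S_{k-1}$:
\begin{enumerate}\itemsep0pt
\item Let $\underline C$ be the maximum of $f_S(x)^Ty-t\|f_S(x)\|$ over the candidates at $S$. If $\underline C\le0$, set $\tilde m\equiv k-1$ and stop.
\item Form $\tilde S_k$ by adding to $S$ all candidates with $f_S(x)^Ty+t\|f_S(x)\|\ge\underline C$. If this set is linearly dependent, discard it, set $\tilde m\equiv k-1$ and stop.
\item Put $\tilde u_k\equiv v_{\tilde S_k}-v_S$ and $\tilde C_k\equiv\tilde u_k^Ty/\|\tilde u_k\|^2$.
\end{enumerate}
\end{alg}

The stopping rule is similar to that of \citet{cai} for orthogonal matching pursuit. \citet{zhou} also examine whether the leading LAR candidates are statistically distinguishable, but respond by generating more data.

The relevant separation is now the smallest standardized gap between winners and losers:
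\[
\Lambda\equiv\min_{1\le k\le m}\ \min_x\ \frac{C_k-f_{k-1}(x)^T\mu}{F_k+\|f_{k-1}(x)\|},\qquad F_k\equiv\min_{x\in T_k}\|f_{k-1}(x)\| .
\]
The inner minimum in $\Lambda$ is over the candidates at $S_{k-1}$ outside $T_k$. Unlike $\Gamma$, the number $\Lambda$ is positive for every path.

\begin{lemma}\label{lem:Lambda}
Let $\Gamma^\circ\equiv\min_k\min\{G_k,D_k\|u_k\|\}$ and $\kappa\equiv\max_kF_k\|u_k\|$. Then $\Gamma^\circ\ge\Gamma$ and $\Lambda\ge\Gamma^\circ/(1+2\kappa)>0$. For a prototypical path $\kappa=1$. In general $\kappa\le\sqrt{\ell/\phi}$, where $\phi$ is the smallest eigenvalue of the Gram matrix of $S_m$.
\end{lemma}

Let $\tilde\calE$ be the event that $\tilde m=m$ and $\tilde S_k=S_k$ for all $k\le m$. Put $\tilde Z_k\equiv\sqrt n\,\|\tilde u_k\|(\tilde C_k-C_k)/\sigma$, with $\tilde Z_k\equiv0$ for $k>\tilde m$, and let $\tilde\sigma^2\equiv n\|Q_{\tilde S_{\tilde m}}y\|^2/(n-|\tilde S_{\tilde m}|)$.

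\begin{theorem}\label{thm:group}
Let the population path have any ties, stable or not. The tolerance $t$ may depend on the data.\\
(i) Under (A2), let $t_\alpha\equiv\sigma\sqrt{2\log(2p^2/\alpha)/n}$. With probability at least $1-\alpha$, the event $\tilde\calE$ occurs for all $t$ with $t_\alpha\le t<\Lambda-t_\alpha$.\\
(ii) Under (A1), if $\sqrt n\,t\inprob\infty$ and $t/\Lambda\inprob0$, then $\PP(\tilde\calE)\to1$. If also $m$ is free of $n$, then $(\tilde Z_1,\dots,\tilde Z_m)\indist\calN(0,I_m)$.\\
(iii) Under (A3), $\tilde Z_1,\dots,\tilde Z_m$ agree on $\tilde\calE$ with independent $\calN(0,1)$ variables. Suppose also that $\mu\in\col(X)$ and $|S_m|<n$. Let $t^*$ be the upper $\alpha'/(2\tilde m)$ quantile of Student's distribution with $n-|\tilde S_{\tilde m}|$ degrees of freedom. Then, with probability at least $\PP(\tilde\calE)-\alpha'$, the event $\tilde\calE$ occurs and
\[
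|\tilde C_k-C_k|\le\frac{t^*\tilde\sigma}{\sqrt n\,\|\tilde u_k\|}\qquad\text{for all }k\le\tilde m .
\]
\end{theorem}

The grouped algorithm thus finds the order, the signs, the ties and the termination point as soon as $\Lambda>2t_\alpha$. The means in Proposition~\ref{prop:sharp}(i) have $\Lambda\ge\gamma/4$, so no method improves on the rate $\sqrt{(\log p)/n}$. The path built for Proposition~\ref{prop:sharp}(ii) has $\Lambda=\Gamma/2$. There the grouped algorithm succeeds with probability tending to one, while ordinary LAR fails with probability tending to one.

\begin{remark}
Since part (i) holds simultaneously in $t$, any upper estimate of $\sigma$ can be used to set the tolerance. Under (A3), even $2\|y\|$ will do for any $p$. It is below $\sigma$ with probability at most $\PP(\chi^2_n<n/4)$, and it is $O_p(1)$ when $\|\mu\|$ is bounded.
\end{remark}

\section{Illustrations of mid-path ties}\label{sec:illu}

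Both examples are exact calculations, and we assume (A1).

\begin{example}[An unstable tie]
Let $p=3$, with $x_1^Tx_3=0$, $x_1^Tx_2=x_2^Tx_3=3/5$ and $X^T\mu=(2,8/5,1)^T$. Then $x_1$ enters at $C_1=2$, and $x_2,x_3$ tie at $C_2=1$. The weights at step 2 are $(10,-5,10)/7$, so the tie is unstable. In the sample, each tied variable wins step 2 with probability tending to $1/2$. If $x_2$ wins, then $x_3$ remains a candidate and $\hat C_3$ is near $1$. If $x_3$ wins, then $d_{\{x_1,x_3\}}(x_2)=-1/5$, so $x_2$ is no longer a candidate. The variable enters later with the wrong sign, and $\hat C_3$ is near $1/11$. Algorithm~\ref{alg:group} admits $x_2$ and $x_3$ together and is consistent.
\end{example}

\begin{example}[The tie simulated by GN]
In their Section~8, GN take $p=4$, correlations $0.9^{|i-j|}$, and $\mu=x_1+v/\|v\|$ with $v=v_{\{x_1,x_2,x_3\}}$. At $n=500$ they observe a mixture distribution for $\hat C_3$, and they read it as inconsistency. If $X^TX$ equals the stated correlation matrix, however, the weights at step 2 are $(10,1,10)/19$, so the tie is stable. Here $C_2^2=19/21$ and $\rho_2(x_2)^2=19/181$, while $G_1=0.1$, $G_2=0.1\,C_2$ and $B_1=1$. Hence $\Gamma=B_2=3801^{-1/2}$.

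For designs with $X^TX$ converging to this matrix, and $\mu$ built in the same way, the population sets are eventually the same and $\Gamma\to3801^{-1/2}$. Theorem~\ref{thm:main} then gives $\hat C_3-C_2\inprob0$. Convergence is slow, since $\sqrt n\,\Gamma\approx0.36$ at $n=500$. We do not know the sign of the small weight in the particular random design that GN drew.
\end{example}

\section{Discussion}\label{sec:disc}

Whether LAR estimates its population path is decided by two visible features of that path: the shortfall of the inactive correlations and the first movement of the new coefficients. For fixed $p$ these give an exact criterion, and for general $p$ they give the optimal worst-case rate. Ordinary LAR handles precisely the stable ties, and the grouped algorithm handles all of them.

Some limits should be stated. When $p$ grows, our condition is sharp in the worst case but not path by path, since the number of nearly binding constraints also matters. The intervals of Theorem~\ref{thm:group} require each gap to be either zero or above the noise level, and inference that is uniform over the intermediate regime remains open. We have not treated the Lasso modification of LAR, in which variables may leave the active set.

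\appendix

\section{Proofs of results from Sections~\ref{sec:lar} and~\ref{sec:understanding}}

\begin{proof}[Proof of Proposition~\ref{prop:basic}]
We use induction on $k$. Suppose $S_{k-1}$ is equiangular. With residual $Q_{k-1}\mu+\lambda v_{k-1}$, the slack of $x$ is
\begin{equation}\label{eq:slack}
\lambda\,d_{k-1}(x)-x^TQ_{k-1}\mu .
\end{equation}
This vanishes identically for $x\in S_{k-1}$. Suppose it is positive for all other $x$ at $\lambda=C_{k-1}$; for $k=1$ it is positive for all large $\lambda$. As $\lambda$ decreases, the slack of a non-candidate does not decrease, and the slack of a candidate equals $d_{k-1}(x)\{\lambda-f_{k-1}(x)^T\mu\}$. So all slacks outside $S_{k-1}$ stay positive until $\lambda$ reaches $C_k$, which is less than $C_{k-1}$, and there exactly those of the maximizers vanish. We have $C_k\ge0$, by symmetry if $k=1$, and otherwise because $-x$ is a candidate with $f_{k-1}(-x)=0$ for any $x\in S_{k-1}$.

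If $C_k>0$, the vector $r^*=Q_{k-1}\mu+C_kv_{k-1}$ has inner product $C_k$ with every member of $S_k$, so $S_k$ is equiangular. For $S_{k-1}\subseteq S\subseteq S_k$ we get $P_Sr^*=C_kv_S$ and $Q_Sr^*=Q_S\mu$. Taking $S=S_k$ gives $r^*=r(C_k)$, which proves continuity and completes the induction. This proves (i) and the first claim of (ii). An inner product with $x$ gives \eqref{eq:fmu}.

Comparing $S=S_{k-1}$ with $S=S_k$ gives $(P_k-P_{k-1})\mu=C_ku_k$. This is nonzero because $x^Tu_k=d_{k-1}(x)>0$ for $x\in T_k$. Finally, $g(\pm x_j,0)\ge0$ for all $j$ gives $X^TQ_m\mu=0$, so $P_m\mu=P_X\mu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:margin}]
Part (i) holds because $G_k$, $D_k$ and $\rho_k(x)$ are positive. For (iii), pick $x\in T_k\setminus S$. The distance from $v_k$ to the span of $S_k\setminus\{x\}$ is $\rho_k(x)|w_k(x)|$, and $v_S$ lies in that span. Taking $S=S_{k-1}$ gives the inequality in (ii). If $T_k=\{x\}$, then $u_k=Q_{k-1}v_k=w_k(x)Q_{k-1}x$. Hence $w_k(x)\rho_k(x)^2=x^Tu_k=d_{k-1}(x)>0$, and
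\begin{equation}\label{eq:single}
\|u_k\|=\rho_k(x)w_k(x)=d_{k-1}(x)/\rho_k(x).\qedhere
\end{equation}
\end{proof}

The following inequality is used in both directions of the main theorem.

\begin{lemma}\label{lem:key}
Let $S_{k-1}\subseteq S\subseteq U\subseteq S_k$, and suppose the coefficients of $v_U$ on $U\setminus S_{k-1}$ are nonnegative. Suppose $\hat r(\lambda)=Q_Sy+\lambda v_S$ at some level $\lambda=C_k-\eta$ with $\eta\ge0$. Put $q\equiv(P_U-P_S)\eps+\eta(v_U-v_S)$. Then
\begin{gather}
\hat r(\lambda)=r(C_k)-\eta v_U+Q_U\eps+q,\label{eq:key1}\\
\hat g(x,\lambda)=-\eta\,d_U(x)-x^TQ_U\eps-x^Tq\qquad\text{for }x\in S_k,\label{eq:key2}\\
\|q\|^2+\eta^2\|v_U-v_S\|^2\le\|(P_U-P_{k-1})\eps\|^2 .\label{eq:key3}
\end{gather}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:basic}(ii), $\hat r(\lambda)=r(C_k)+Q_S\eps-\eta v_S$, which is \eqref{eq:key1}. Since $x^Tr(C_k)=C_k$ on $S_k$, \eqref{eq:key2} follows. For $x\in U$ it reads $\hat g(x,\lambda)=-x^Tq$. Sample slacks are nonnegative and vanish on $S$, so $x^Tq\le0$ on $U$ and $x^Tq=0$ on $S$. The sign condition on $v_U$ then gives $(v_U-v_S)^Tq\le0$. Therefore
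\[
\|(P_U-P_{k-1})\eps\|^2\ge\|(P_U-P_S)\eps\|^2=\|q-\eta(v_U-v_S)\|^2\ge\|q\|^2+\eta^2\|v_U-v_S\|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nonexp}]
The function $\Delta(\lambda)\equiv\hat r(\lambda)-r(\lambda)-Q_k\eps$ is continuous, so it suffices to consider $\lambda\in(a,b]$. Write $S=\hat S(\lambda)$, so that $S_{k-1}\subseteq S\subseteq S_k$.

If $\lambda\ge C_k$, Proposition~\ref{prop:basic}(ii) gives
\[
\Delta(\lambda)=(P_k-P_S)\eps+(\lambda-C_k)(v_S-v_{k-1}).
\]
The first term is orthogonal to the span of $S$, and the second lies in it. So, on each interval where $S$ is constant, $\|\Delta(\lambda)\|$ does not increase as $\lambda$ decreases toward $C_k$. By continuity, $\|\Delta(\lambda)\|\le\|\Delta(b)\|=\|(P_k-P_{k-1})\eps\|$.

If $\lambda=C_k-\eta$ with $\eta\ge0$, then $r(\lambda)=r(C_k)-\eta v_k$. By stability, Lemma~\ref{lem:key} applies with $U=S_k$. It gives $\Delta(\lambda)=q$, and \eqref{eq:key3} is the required bound.
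\end{proof}

\section{Proofs of Section~\ref{sec:est} results}

For necessity, we show that tracking fails on a whole ball of noise vectors whose distance from the origin is comparable to its radius.

\begin{lemma}\label{lem:fail}
Suppose $\lambda_{\min}(X^TX)\ge\phi>0$, and let $L\equiv\sqrt{p/\phi}$. If $h>0$ and $\Gamma\le h$, then there is $z\in\col(X)$ with $\|z\|\le(2L+4)Lh$ such that $\calE$ fails whenever $\|P_X\eps-z\|<h$.
\end{lemma}

\begin{proof}
The sample sets and step correlations depend on $y$ only through $X^Ty$, so we may assume $\|\eps-z\|<h$. Given a set of distinct columns, and prescribed inner products with them of absolute value at most $1$, there is a vector in their span with these inner products and norm at most $L$. In particular $\|v_S\|\le L$. Also $\rho_k(x)\ge\sqrt\phi\ge1/L$.

\medskip\noindent\emph{Case 1: $G_k\le h$ for some $k$.}
Take the least such $k$, and take $x^*\notin S_k$ with $g(x^*,C_k)\le h$. Then $x^*$ is a candidate at $S_{k-1}$. This is trivial for $k=1$. For $k>1$ it follows from \eqref{eq:slack}, because $g(x^*,C_{k-1})\ge G_{k-1}>h$.

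Choose $z$ orthogonal to $S_{k-1}$, with $x^Tz=-(L+2)h$ for $x\in T_k$ and, unless $-x^*\in S_{k-1}$, with $x^{*T}z=(L+2)h$. These requirements agree when $-x^*\in T_k$, and they can be met with $\|z\|\le(L+2)Lh$.

For $x\in T_k$ we have $x^TQ_{k-1}\eps<-(L+1)h\le-h\,d_{k-1}(x)$, so $f_{k-1}(x)^Ty<C_k-h$. If $-x^*\notin S_{k-1}$, then $x^{*T}Q_{k-1}\eps>h\ge g(x^*,C_k)$, and \eqref{eq:fmu} gives $f_{k-1}(x^*)^Ty>C_k$. If $-x^*\in S_{k-1}$, then $2C_k=g(x^*,C_k)\le h$, and $f_{k-1}(x^*)^Ty=0>C_k-h$. In either event no member of $T_k$ is a maximizer at $S_{k-1}$, so $\calE$ fails.

\medskip\noindent\emph{Case 2: $B_k\le h$ for some $k$.}
We first find a set $U$ with $S_{k-1}\subseteq U\subsetneq S_k$ such that $v_U$ has nonnegative coefficients on $U\setminus S_{k-1}$ and
\begin{equation}\label{eq:stuck}
D_k\,d_U(x)\le Lh\qquad\text{for all }x\in S_k .
\end{equation}
Given $V\subseteq T_k$, minimize $\|v\|^2$ subject to $x^Tv=1$ on $S_{k-1}$ and $x^Tv\ge1$ on $V$. The vector $v_k$ is feasible. By the Karush--Kuhn--Tucker conditions, the minimizer is a linear combination of $S_{k-1}\cup V$ whose coefficients on $V$ are nonnegative, and positive only where $x^Tv=1$. Let $U$ consist of $S_{k-1}$ and the members of $V$ with positive coefficient. Then the minimizer is $v_U$, and $d_U\le0$ on $V$.

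If step $k$ is unstable, take $V=T_k$. Then $U\neq S_k$, since otherwise the step would be stable, and \eqref{eq:stuck} holds. If step $k$ is stable, let $x^\circ$ attain $B_k$ and take $V=T_k\setminus\{x^\circ\}$. Since $d_U(x)=x^T(v_k-v_U)$ on $S_k$,
\[
d_U(x^\circ)^2\le\|v_k-v_U\|^2=v_k^T(v_k-v_U)=\sum_{x\in S_k}w_k(x)d_U(x)\le w_k(x^\circ)\,d_U(x^\circ).
\]
Hence $d_U(x^\circ)\le w_k(x^\circ)=B_k/\{D_k\rho_k(x^\circ)\}\le Lh/D_k$, and \eqref{eq:stuck} holds again.

For $S\subseteq S'\subseteq S_m$, let $e(S,S')$ be the vector in the span of $S'$ whose inner products are $0$ on $S$ and $1$ on $S'\setminus S$. It lies in the range of $P_{S'}-P_S$ and has norm at most $L$. With $S_{m+1}\equiv S_m$, put
\[
z\equiv-h\,e(S_{k-1},U)-(2L+2)h\,e(U,S_k)+h\,e(S_k,S_{k+1}).
\]
Then $\|z\|\le(2L+4)Lh$, and $\|\eps-z\|<h$ implies:
\begin{itemize}\itemsep0pt
\item[(a)] $\|(P_U-P_{k-1})\eps\|\le(L+1)h$;
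\item[(b)] $x^TQ_U\eps<-(2L+1)h$ for $x\in S_k\setminus U$;
\item[(c)] $x^TQ_{k-1}\eps<0$ for $x\in T_k$ (directly if $x\in U$, and by (a) and (b) otherwise);
\item[(d)] $x^TQ_k\eps>0$ for $x\in T_{k+1}$, if $k<m$.
\end{itemize}
Suppose $\calE$ occurs. Let $x$ be a first member of $S_k\setminus U$ to enter the sample path, and let $\lambda=C_k-\eta>0$ be its level of entry. By (c) and \eqref{eq:fmu}, the sample step following $S_{k-1}$ has level below $C_k$, so $\eta>0$. The active set $S$ just before $x$ enters satisfies $S_{k-1}\subseteq S\subseteq U$, and $\hat r(\lambda)=Q_Sy+\lambda v_S$ by continuity. Since $\hat g(x,\lambda)=0$, Lemma~\ref{lem:key}, (a), (b) and \eqref{eq:stuck} give
\[
\eta\,d_U(x)=-x^TQ_U\eps-x^Tq>Lh\ge D_k\,d_U(x).
\]
Thus $d_U(x)>0$ and $\eta>D_k$, that is, $0<\lambda<C_{k+1}$. This is impossible if $k=m$. If $k<m$, the sample path completes $S_k$ at a level below $C_{k+1}$. By (d), its next step correlation exceeds $C_{k+1}$. This contradicts Proposition~\ref{prop:basic}(i) for the sample path.
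\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) The hypothesis forces $\Gamma>0$, so all steps are stable. Put $\lambda_k\equiv C_{k+1}+\theta D_k$ for $0\le k\le m$. For $k\ge1$ and $x\notin S_k$, we claim that
\begin{equation}\label{eq:room}
g(x,\lambda)\ge\theta\Gamma\qquad\text{for }\lambda_k\le\lambda\le\lambda_{k-1}.
\end{equation}
Indeed, the slack is affine between consecutive step correlations. It is nonnegative at $C_{k+1}$, and it is at least $\Gamma$ at $C_k$ and, if $k>1$, at $C_{k-1}$. Above $C_1$ it is increasing.

We show by induction that $\hat S(\lambda_k)=S_k$. Since $\|X^T\eps\|_\infty\le\|P_1\eps\|+\|X^TQ_1\eps\|_\infty\le\zeta$, we have $\hat C_1\le C_1+\zeta<\lambda_0$. So $\hat S(\lambda_0)=\emptyset$. Now let $\hat S(\lambda_{k-1})=S_{k-1}$.

Suppose some $x\notin S_k$ enters the sample path at a level $a\ge\lambda_k$, and take $a$ largest. Then $a<\lambda_{k-1}$, and Lemma~\ref{lem:nonexp} with $b=\lambda_{k-1}$ gives
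\[
g(x,a)=g(x,a)-\hat g(x,a)=x^T\{\hat r(a)-r(a)\}\le\zeta<\theta\Gamma .
\]
This contradicts \eqref{eq:room}. Hence $S_{k-1}\subseteq\hat S(\lambda)\subseteq S_k$ on $[\lambda_k,\lambda_{k-1}]$, and Lemma~\ref{lem:nonexp} gives
\begin{equation}\label{eq:unif}
\|X^T\{\hat r(\lambda)-r(\lambda)\}\|_\infty\le\zeta\qquad\text{for }\lambda_k\le\lambda\le\lambda_{k-1}.
\end{equation}
Next take $\eta=\theta D_k$ and $S=\hat S(C_k-\eta)$. Note that $C_k-\eta\ge\lambda_k$, because $\theta\le1/2$. If $S\ne S_k$, then Lemma~\ref{lem:margin}(iii) and \eqref{eq:key3} with $U=S_k$ give $\theta\Gamma\le\eta\|v_k-v_S\|\le\zeta$, a contradiction. So $\hat S(\lambda)=S_k$ on $[\lambda_k,C_k-\theta D_k]$, and the induction is complete.

This proves $\calE$. It also places the levels of block $k$ in $[C_k-\theta D_k,\,C_k+\theta D_{k-1}]$, and those of block $m+1$ below $\lambda_m=\theta C_m$. The function $X^Tr$ is bounded by $C_1$ in sup norm. It is affine on $[C_k-D_k,C_k]$ and on $[C_k,C_k+D_{k-1}]$. Hence $\|X^T\{r(\hat C_i)-r(C_k)\}\|_\infty\le2\theta C_1$ for $i\in\calI_k$. Combining this with \eqref{eq:unif} and $\Gamma\le G_1\le2C_1$ gives the bound on $\hat c_i-c_k$.

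\medskip
(ii) Since $X^TQ_k=X^T(P_X-P_k)$, we have
\begin{equation}\label{eq:zeta}
\zeta\le\max_k\big\{\|(P_k-P_{k-1})\eps\|+\|(P_X-P_k)\eps\|\big\}\le\sqrt2\,\|P_X\eps\| .
\end{equation}
As $\E\|P_X\eps\|^2\le p\sigma^2/n$, it follows that $\zeta=O_p(n^{-1/2})$. Sufficiency now follows from (i).

Conversely, suppose $\sqrt n\,\Gamma\le M$ along a subsequence, for some $M>0$. For large $n$, apply Lemma~\ref{lem:fail} with $h=M/\sqrt n$ and $\phi=\lambda_{\min}(R)/2$ to obtain vectors $z_n$. Let $O_n\equiv X(X^TX)^{-1/2}$, whose columns are an orthonormal basis of $\col(X)$. By (A1), $O_n^T\eps_n\indist\calN(0,\sigma^2I_p)$. The vectors $\sqrt n\,O_n^Tz_n$ are bounded, so they converge to some $z_\infty$ along a further subsequence. Along it, eventually,
\[
1-\PP(\calE)\ge\PP\big(\|O_n^T\eps_n-z_\infty\|<M/2\big),
\]
and the right side has a positive limit.

\medskip
(iii) We use the inequality of \citet{hsu}: under (A2), an orthogonal projection $P$ of rank at most $\ell$ satisfies $\PP\{\|P\eps_n\|^2>\sigma^2(\ell+2\sqrt{\ell s}+2s)\}\le e^{-s}$ for $s>0$. Hence $\|P\eps_n\|\le\sigma(\sqrt\ell+\sqrt{2s})$ outside an event of probability $e^{-s}$. The Chernoff bound gives $\PP(x^TQ_k\eps_n>\sigma\sqrt{2s})\le e^{-s}$ for each $x\in\calX$. Take $s=\log(3mp/\alpha)$ and apply the union bound to these $m(2p+1)\le3mp$ events.
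\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
By \eqref{eq:fmu}, condition (M2) gives
\begin{equation}\label{eq:M2}
g(x,C_k)\ge\delta\,d_{k-1}(x)\qquad\text{for all }x\notin S_k;
\end{equation}
for non-candidates this is trivial. We show by induction that $G_k\ge\xi\delta$ and $\|u_k\|\ge\tau$. For $k=1$ we have $G_1\ge\delta$ and $\|u_1\|=1$.

Let $k\ge2$, and consider $x\notin S_{k-1}$ with $d\equiv d_{k-1}(x)<\tau$. Then $x^Tv_{k-1}>0$ and $x\notin\pm S_{k-1}$. Put $b\equiv x^TQ_{k-1}\mu=x^Tr(C_{k-1})-C_{k-1}x^Tv_{k-1}$. The slack of $x$ on $[C_k,C_{k-1}]$ is $\lambda d-b$.

If $b\le-\xi C_{k-1}$, this affine function is at least $\xi\delta$ at $\lambda=0$ and, by induction, at $\lambda=C_{k-1}$. So it is at least $\xi\delta$ at $C_k$. If $b>-\xi C_{k-1}$, then $C_{k-1}d-b\ge\tau C_{k-1}$. This follows from (M1) when $x^Tr(C_{k-1})>0$ and is trivial otherwise. It forces $b<0$, and so $g(x,C_k)/C_k=d-b/C_k\ge d-b/C_{k-1}\ge\tau$.

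In both cases $g(x,C_k)\ge\xi\delta$. Together with \eqref{eq:M2} for those $x$ with $d_{k-1}(x)\ge\tau$, this gives $G_k\ge\xi\delta$. It also shows that the entrant $x\in T_k$, whose slack at $C_k$ is zero, has $d_{k-1}(x)\ge\tau$. So $\|u_k\|\ge\tau$ by \eqref{eq:single}.

Now $B_m=C_m\|u_m\|\ge\tau\delta$. For $k<m$, let $T_{k+1}=\{x\}$ and $g\equiv g(x,C_k)=D_kd_k(x)$. By \eqref{eq:M2}, $d_k(x)=d_{k-1}(x)-x^Tu_k\le g/\delta+\|u_k\|$. Therefore
\[
\frac1{B_k}=\frac{d_k(x)}{g\|u_k\|}\le\frac1{\delta\|u_k\|}+\frac1g\le\frac2{\xi\delta}.
\]

For the converse, let $x_1,x_2,x_3$ be orthonormal, with $x_4^Tx_1=x_4^Tx_2=(1-\tau)/2$ and $x_4^Tx_3=0$. Then $\lambda_{\min}(X^TX)=1-(1-\tau)/\sqrt2$. For $\mu=3x_1+x_2+\delta x_3$, the path admits $x_1,x_2,x_3$ at levels $3,1,\delta$. At each step, all inactive correlations are at most $(1-\tau)C_k$ in absolute value, so (M1) holds. The largest losing criteria at the three steps are $2(1-\tau)$, $\max\{\delta,(1-\tau)/(1+\tau)\}$ and $0$, so (M2) holds. Finally $\Gamma\le g(x_4,\delta)=\tau\delta$.
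\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(i) For $\mu=\gamma x_j$ we have $m=1$, $S_1=\{x_j\}$, $B_1=\gamma$ and $G_1\ge\gamma/2$. The Kullback--Leibler divergence of the law of $y$ from $\calN(0,\sigma^2I/n)$ is $n\gamma^2/(2\sigma^2)=(\log p)/2$. If $j$ is drawn uniformly, this bounds the mutual information $\mathsf I$ between $j$ and $y$. By Fano's inequality, the average error probability is at least $1-(\mathsf I+\log2)/\log p$.

\medskip
(ii) Let $\ell=2N$, $\nu=\sigma/\sqrt n$ and $\gamma=\nu\sqrt\ell/12$. Take orthonormal vectors $e_0,e_1,\dots,e_{2N},e_*$, and write $s_1=\sum_{j=1}^Ne_j$ and $s_2=\sum_{j=N+1}^{2N}e_j$. The columns are
\[
x_j=e_j\ \ (0\le j\le N),\qquad x_j=\frac{3e_0+4e_j}5\ \ (N<j\le2N),\qquad x_*=\frac{s_1-2s_2}{\sqrt{10N}}+\frac{e_*}{\sqrt2},
\]
and the mean is $\mu=3\gamma e_0+2\gamma(s_1+s_2/2)+\sqrt2\gamma e_*$. Algorithm~\ref{alg:lar} gives $T_1=\{x_0\}$, $T_2=\{x_1,\dots,x_{2N}\}$ and $T_3=\{x_*\}$, at levels $3\gamma,2\gamma,\gamma$. The increments are $u_1=e_0$, $u_2=s_1+s_2/2$ and $u_3=\sqrt2e_*$. One finds
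\[
(G_1,G_2,G_3)=(2/5,\,1,\,2)\gamma,\qquad(B_1,B_2,B_3)=(1,\,1/2,\,\sqrt2)\gamma .
\]
Thus $\Gamma=2\gamma/5=\nu\sqrt\ell/30$. For use in Section~\ref{sec:practical}, the three inner minima in $\Lambda$ are $\gamma/5$, $\gamma/2$ and $\sqrt2\gamma$.

Let $z_j=e_j^T\eps$. For $S_1\subseteq S\subseteq S_2$ and $x_j\in T_2\setminus S$, the vector $f_S(x_j)$ is $e_j$ if $j\le N$ and $2e_j$ if $j>N$. On $\calE$, therefore, $x_0$ enters at level $3\gamma+z_0$, and $x_j$ enters at level $2\gamma+z_j$ or $2\gamma+2z_j$, respectively. With probability tending to one, $z_0>-\gamma$ and $\min_{1\le j\le2N}z_j<0$. If these hold together with $\calE$, then $S\equiv\hat S(2\gamma)=\{x_0\}\cup\{x_j\in T_2:z_j\ge0\}$. Proposition~\ref{prop:basic}(ii) then gives $0\le\hat g(x_*,2\gamma)=\gamma-Y$, where
\[
Y\equiv\frac{z_*}{\sqrt2}+\frac1{\sqrt{10N}}\Big(\sum_{j=1}^N\min\{z_j,0\}-2\sum_{j=N+1}^{2N}\min\{z_j,0\}\Big)
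\]
is the value of $x_*^TQ_S\eps$. We have $\E Y=\nu\sqrt{\ell/(40\pi)}$ and $\mathrm{Var}(Y)\le\nu^2$. Since $40\pi<144$, Chebyshev's inequality gives $\PP(Y\le\gamma)\to0$. Hence $\PP(\calE)\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cont}]
Suppose all steps are stable and $0<\|y-\mu\|\le\Gamma/3$. By \eqref{eq:zeta}, Theorem~\ref{thm:main}(i) applies with $\theta=3\|y-\mu\|/(2\Gamma)$. Every entry of $\Cvec(y)-\Cvec(\mu)$ is then at most $2\theta C_1$ in absolute value. This proves the bound and both ``if'' statements.

For the converses, we claim that if $y\to\mu$ and $\Cvec(y)\to\Cvec(\mu)$ along a sequence, then $\calE$ eventually holds. Suppose, inductively, that $S_{k-1}$ is eventually a sample active set. The next $|T_k|$ entrants have levels tending to $C_k$, and any later entrants have levels at most $C_{k+1}+o(1)$. At the first of these $|T_k|$ levels, $\hat r(\lambda)=Q_{k-1}y+\lambda v_{k-1}\to r(C_k)$. The same limit holds at the others, because $\hat r$ is Lipschitz in $\lambda$ with constant $\max_S\|v_S\|$. Each of these entrants $x$ thus has $g(x,C_k)=o(1)$. Since $G_k>0$, they eventually lie in $T_k$, and so they exhaust it. Hence $S_k$ is eventually a sample active set, which proves the claim.

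If some step is unstable, then $\Gamma\le0$. Lemma~\ref{lem:fail} with $h\downarrow0$ gives responses $y\to\mu$ for which $\calE$ fails, so $\Cvec$ is discontinuous at $\mu$. For the last statement, note that the sets and step correlations depend only on $X^TX$ and $X^Ty$. The claim therefore yields $\epsilon>0$, free of $n$, such that $\|P_X\eps\|<\epsilon$ and $\|\Cvec(y)-\Cvec(\mu)\|_\infty<\epsilon$ together imply $\calE$. Consistency of $\Cvec(y)$ would give $\PP(\calE)\to1$, contrary to Theorem~\ref{thm:main}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
(i) Work on $\calE$. If $i\in\calI_k$ with $k\le m$, then $S_{k-1}\subseteq\hat S_{i-1}\subsetneq S_k$, and all maximizers at step $i$ lie in $T_k$. By \eqref{eq:fmu}, each candidate $x\in T_k$ has $f_{\hat S_{i-1}}(x)^T\mu=C_k$. If $i\in\calI_{m+1}$, each candidate has $f_{\hat S_{i-1}}(x)^T\mu=0$, because $P_X\mu$ lies in the span of $S_m$. The claim follows.

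\medskip
(ii) Sum Proposition~\ref{prop:basic}(iii) for the sample path over a block, and subtract the population identity. On $\calE$, for $k\le m$, this gives
\[
u_k=\sum_{i\in\calI_k}\hat u_i,\qquad(P_k-P_{k-1})\eps=\sum_{i\in\calI_k}(\hat C_i-C_k)\hat u_i,\qquad(P_X-P_m)\eps=\sum_{i\in\calI_{m+1}}\hat C_i\hat u_i .
\]
The $\hat u_i$ are orthogonal, with $\|\hat u_i\|^2=\hat\omega_i$. Hence, on $\calE$,
\[
Z_k=\frac{u_k^T\eps_n}{\sigma\|u_k\|},\qquad W_k=\frac{\|(P_k-P_{k-1})\eps_n\|^2}{\sigma^2}-Z_k^2,\qquad W_{m+1}=\frac{\|(P_X-P_m)\eps_n\|^2}{\sigma^2}.
\]
Choose an orthonormal basis $O_n'$ of $\col(X)$ as follows: for each $k$, take a basis of the range of $P_k-P_{k-1}$ that starts with $u_k/\|u_k\|$, and then add a basis of the range of $P_X-P_m$. The right sides above are single coordinates of $O_n'^T\eps_n/\sigma$ and sums of squares over disjoint sets of its remaining coordinates. Under (A3) their joint law is $\mathcal L$, and the coupling inequality gives (ii).

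\medskip
(iii) Write $O_n'=O_nH_n$, with $O_n$ as in the proof of Theorem~\ref{thm:main}(ii) and $H_n$ orthogonal. Every subsequence has a further subsequence along which $H_n$ converges. By rotation invariance of the limit, $O_n'^T\eps_n/\sigma\indist\calN(0,I_p)$. The result follows from the continuous mapping theorem and $\PP(\calE)\to1$.
\end{proof}

\section{Proofs of Section~\ref{sec:practical} results}

\begin{proof}[Proof of Lemma~\ref{lem:Lambda}]
Lemma~\ref{lem:margin}(ii) gives $\Gamma^\circ\ge\Gamma$, and Proposition~\ref{prop:basic} gives $\Gamma^\circ>0$. Let $x\notin T_k$ be a candidate at $S_{k-1}$, and write $d=d_{k-1}(x)$ and $g=g(x,C_k)$. Since $g(x,C_{k+1})=g-D_kd_k(x)\ge0$, we have $d=d_k(x)+x^Tu_k\le g/D_k+\|u_k\|$. By \eqref{eq:fmu} and $\|f_{k-1}(x)\|\le1/d$,
\[
\frac{F_k+\|f_{k-1}(x)\|}{C_k-f_{k-1}(x)^T\mu}\le\frac{dF_k+1}{g}\le\frac{\kappa}{D_k\|u_k\|}+\frac{\kappa+1}{g}\le\frac{1+2\kappa}{\Gamma^\circ}.
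\]
If $|T_k|=1$, then \eqref{eq:single} gives $F_k\|u_k\|=1$. In general, let $d^*=\max_{x\in T_k}d_{k-1}(x)$, so that $F_k\le1/d^*$. The vector $u_k$ lies in the span of $S_k$. Its inner products are $0$ on $S_{k-1}$ and lie in $(0,d^*]$ on $T_k$. Hence $\|u_k\|\le d^*\sqrt{\ell/\phi}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Let $\zeta'$ be the maximum of $|x_j^TQ_k\eps|/\|Q_kx_j\|$ over $0\le k\le m$ and those $j$ with $Q_kx_j\ne0$. We first show that
\begin{equation}\label{eq:good}
\zeta'\le t<\Lambda-\zeta'\quad\text{implies}\quad\tilde\calE .
\end{equation}
Suppose $\tilde S_{k-1}=S_{k-1}$ with $k\le m+1$, and write $f=f_{k-1}$. Every candidate has $|f(x)^T\eps|\le\zeta'\|f(x)\|$. So every lower limit in Algorithm~\ref{alg:group} is at most $f(x)^T\mu$, and $\underline C\le C_k$. For $k=m+1$ this means that the algorithm stops.

Let $k\le m$. A member of $T_k$ attaining $F_k$ shows that $\underline C\ge C_k-(t+\zeta')F_k$. We also have $\Lambda\le C_k/F_k$, as is seen from the candidate $-x$ for any $x\in S_1$. Hence $\underline C>0$, and the algorithm continues. Each $x\in T_k$ has upper limit at least $C_k\ge\underline C$, so it is admitted. By the definition of $\Lambda$, any other candidate has upper limit at most
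\[
f(x)^T\mu+(t+\zeta')\|f(x)\|<C_k-(t+\zeta')F_k\le\underline C,
\]
so it is not admitted. Thus $\tilde S_k=S_k$, which is linearly independent. This proves \eqref{eq:good}.

\medskip
(i) For each $k$, at most $p-k$ columns have $Q_kx_j\ne0$. So $\zeta'$ is a maximum of at most $p^2$ terms. By the Chernoff and union bounds, $\PP(\zeta'>t_\alpha)\le2p^2\exp\{-nt_\alpha^2/(2\sigma^2)\}=\alpha$. Now apply \eqref{eq:good}.

\medskip
(ii) Here $\zeta'\le\|P_X\eps\|=O_p(n^{-1/2})$, so \eqref{eq:good} gives $\PP(\tilde\calE)\to1$. By Proposition~\ref{prop:basic}(iii), $u_k^T\mu=C_k\|u_k\|^2$. Therefore
\begin{equation}\label{eq:Ztilde}
\tilde Z_k=\frac{u_k^T\eps_n}{\sigma\|u_k\|}\qquad\text{on }\tilde\calE .
\end{equation}
The $u_k$ are orthogonal vectors in $\col(X)$, so the limit follows as in the proof of Theorem~\ref{thm:dist}(iii).

\medskip
(iii) Under (A3), the right sides of \eqref{eq:Ztilde} are independent standard normal variables. If $\mu\in\col(X)$, then $Q_m\mu=0$, so on $\tilde\calE$ we have $\tilde\sigma^2=s^2\equiv\|Q_m\eps_n\|^2/(n-|S_m|)$. The vector $Q_m\eps_n$ is independent of each $u_k^T\eps_n$. Hence $u_k^T\eps_n/(s\|u_k\|)$ has Student's distribution with $n-|S_m|$ degrees of freedom. A union bound over $k\le m$ completes the proof.
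\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Aza\"is and De Castro(2022)]{azais}
J.-M. Aza\"is and Y. De Castro. Multiple testing and variable selection along the path of the least angle regression. \emph{Information and Inference}, 11(4):1329--1388, 2022.

\bibitem[Bringmann et al.(2016)]{bringmann}
B. Bringmann, D. Cremers, F. Krahmer, and M. M\"oller. The homotopy method revisited: computing solution paths of $\ell_1$-regularized problems. arXiv:1605.00071, 2016.

\bibitem[Cai and Wang(2011)]{cai}
T. T. Cai and L. Wang. Orthogonal matching pursuit for sparse signal recovery with noise. \emph{IEEE Transactions on Information Theory}, 57(7):4680--4688, 2011.

\bibitem[Efron et al.(2004)]{efron}
B. Efron, T. Hastie, I. Johnstone, and R. Tibshirani. Least angle regression. \emph{The Annals of Statistics}, 32(2):407--499, 2004.

\bibitem[Gregory and Nordman(2026)]{gn}
K. B. Gregory and D. J. Nordman. New explanations and inference for least angle regression. arXiv:2602.02491, 2026.

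\bibitem[Gupta(1965)]{gupta}
S. S. Gupta. On some multiple decision (selection and ranking) rules. \emph{Technometrics}, 7(2):225--245, 1965.

\bibitem[Hsu et al.(2012)]{hsu}
D. Hsu, S. M. Kakade, and T. Zhang. A tail inequality for quadratic forms of subgaussian random vectors. \emph{Electronic Communications in Probability}, 17(52):1--6, 2012.

\bibitem[Lockhart et al.(2014)]{lockhart}
R. Lockhart, J. Taylor, R. J. Tibshirani, and R. Tibshirani. A significance test for the lasso. \emph{The Annals of Statistics}, 42(2):413--468, 2014.

\bibitem[Tibshirani et al.(2016)]{tibshirani}
R. J. Tibshirani, J. Taylor, R. Lockhart, and R. Tibshirani. Exact post-selection inference for sequential regression procedures. \emph{Journal of the American Statistical Association}, 111(514):600--620, 2016.

\bibitem[Wainwright(2009)]{wainwright}
M. J. Wainwright. Sharp thresholds for high-dimensional and noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso). \emph{IEEE Transactions on Information Theory}, 55(5):2183--2202, 2009.

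\bibitem[Zhao and Yu(2006)]{zhao}
P. Zhao and B. Yu. On model selection consistency of Lasso. \emph{Journal of Machine Learning Research}, 7:2541--2563, 2006.

\bibitem[Zhou et al.(2021)]{zhou}
Z. Zhou, G. Hooker, and F. Wang. S-LIME: Stabilized-LIME for model explanation. In \emph{Proceedings of the 27th ACM SIGKDD Conference on Knowledge Discovery and Data Mining}, 2021. arXiv:2106.07875.

\end{thebibliography}

\end{document}
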